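\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title[Sharp thresholds for Arnoux-Rauzy words]{Sharp thresholds for balance and discrete spectrum of Arnoux-Rauzy words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On any alphabet, we characterize finite balance of Arnoux-Rauzy words, and determine their continuous and measurable eigenvalues, by the convergence of explicit series.
On three letters, we find the critical growth of the partial quotients at which these words cease to code a toral translation.
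For instance, the directive sequence $1^c\,2^{2c}\,3^{3c}\,1^{4c}\cdots$ gives a finitely balanced word exactly when $c<2$, a system measurably isomorphic to a translation of the $2$-torus when $c<4$, and a weakly mixing system when $c\ge4$.
We also show that no finite automaton recognizes the directive sequences of $2$-balanced Arnoux-Rauzy words.
\end{abstract}
\maketitle

\section{Introduction}

Sturmian words are $1$-balanced and code rotations of the circle.
The Tribonacci word is $2$-balanced~\cite{RSZ10} and codes a translation of the $2$-torus~\cite{Rau82}.
Both belong to the family of words introduced by Arnoux and Rauzy~\cite{AR91}, and it was conjectured that every three-letter word of this family codes a toral translation; see~\cite{ACFH} for the history of the question.
The conjecture is false.
Cassaigne, Ferenczi and Zamboni~\cite{CFZ00} constructed Arnoux-Rauzy words that are not finitely balanced, and Cassaigne, Ferenczi and Messaoudi~\cite{CFM08} found weakly mixing ones.
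An Arnoux-Rauzy language is determined by a directive sequence, which plays the role of a continued fraction expansion.
The problem is thus to read from this sequence whether the word is finitely balanced, what its eigenvalues are, and whether it codes a translation.

Several sufficient conditions are known.
Berth\'e, Cassaigne and Steiner~\cite{BCS13} proved that bounded weak partial quotients imply finite balance on three letters.
They also gave a subshift of finite type of directive sequences yielding $2$-balanced words, and pointed out the difficulty of obtaining a characterization.
Almost all Arnoux-Rauzy words are finitely balanced~\cite{DHS13}, and Bowley~\cite{Bow26} recently extended the result on bounded weak partial quotients to all alphabets; see also~\cite{EPS26}.
Pure discrete spectrum holds for periodic directive sequences~\cite{BJS12,Bar16}, for almost all directive sequences~\cite{BST19,BST23}, and, on three letters, for recurrent ones with bounded weak partial quotients~\cite{BST19}.
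In~\cite{CFM08}, eigenvalues are produced when the partial quotients are small enough, and weak mixing is proved when the inverses of certain partial quotients are summable.

Eigenvalues of linearly recurrent systems are characterized by an $\ell^1$ condition in the continuous case and an $\ell^2$ condition in the measurable case~\cite{CDHM03,BDM05}.
The criteria available for general minimal Cantor systems~\cite{DFM19} and $S$-adic shifts~\cite{BCE26} are less explicit, as they involve auxiliary sequences or a choice of telescoping.

We show here that finite balance, continuous eigenvalues and measurable eigenvalues of Arnoux-Rauzy words are each governed by a single series, with no assumption on the alphabet or on the directive sequence (Theorems~\ref{t:bal} and~\ref{t:eig}).
Our main results concern the original conjecture on three letters.
They involve the lengths $\kappa_1,\kappa_2,\ldots$ of those runs of the directive sequence whose two neighbouring runs use different letters.
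Theorem~\ref{t:torus} gives a growth condition on $(\kappa_r)$ under which the conjecture holds in the measurable sense, and Theorem~\ref{t:wm} shows that this condition is sharp.
In particular, the system is a toral translation if $\limsup\kappa_r/r<4$, and it is weakly mixing if $\kappa_r\ge4r$ for large~$r$.
The corresponding threshold for finite balance is~$2$.
Between the two thresholds lie systems that are measurably isomorphic to a toral translation and have no nontrivial continuous eigenvalue.
Finally, Proposition~\ref{p:aut} accounts for the difficulty met in~\cite{BCS13}: the directive sequences of $2$-balanced words cannot be described by any finite automaton.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:res} contains the statements.
In Section~\ref{sec:proofs} we treat in turn balances, eigenvalues, toral translations and imbalances.

\section{Definitions}\label{sec:def}

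Let $\A=\{1,\ldots,d\}$ with $d\ge2$.
The \emph{Parikh vector} of a word $u$ is $P(u)=(|u|_a)_{a\in\A}$, where $|u|_a$ counts the occurrences of~$a$.
For $v\in\R^d$, we write $\ell(v)$ for the sum of the coordinates and $|v|$ for the sum of their absolute values.
For $\theta\in\R$, we write $\|\theta\|$ for the distance to~$\Z$, and $e(\theta)=\exp(2\pi\mathrm{i}\theta)$.
For $i\in\A$, let $\sigma_i$ be the substitution
$$
\sigma_i:\ i\mapsto i,\quad a\mapsto ia\quad(a\ne i).
$$

\begin{definition}[Arnoux-Rauzy words]
A \emph{directive sequence} is an infinite word over $\A$ in which each letter occurs infinitely often.
We write it as $j_0^{k_0}j_1^{k_1}j_2^{k_2}\cdots$, with $j_{n+1}\ne j_n$ and $k_n\ge1$.
The $k_n$ are its \emph{weak partial quotients}.
The associated (standard) \emph{Arnoux-Rauzy word} is
$$
\omega=\lim_{n\to\infty}\tau_n(j_n),\qquad\text{where}\quad\tau_n=\sigma_{j_0}^{k_0}\cdots\sigma_{j_{n-1}}^{k_{n-1}}.
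$$
\end{definition}

Every Arnoux-Rauzy word in the combinatorial sense has the same factors as one of these words~\cite{AR91,GJ09}, and the properties we study depend only on the factors.

Let $X$ be the set of two-sided sequences whose factors are factors of~$\omega$, and let $T$ be the shift.
The system $(X,T)$ is minimal and has a unique invariant probability measure~$\mu$; the argument for uniqueness is recalled in Section~\ref{ss:eig}.

\begin{notation}
The word directed by $j_n^{k_n}j_{n+1}^{k_{n+1}}\cdots$ is denoted by $\omega^{(n)}$ and its shift by $X^{(n)}$, so that $\omega=\tau_n(\omega^{(n)})$.
We put
$$
p_n(a)=P(\tau_n(a)),\qquad q_n(a)=|\tau_n(a)|,\qquad p_n=p_n(j_n),\qquad q_n=q_n(j_n).
$$
The matrix with columns $p_n(a)$ is $M_n\in\mathrm{SL}_d(\Z)$.
The vector of letter frequencies of $\omega$ is~$\alpha$, and $\Pi v=v-\ell(v)\alpha$ is the projection along $\alpha$ onto $\ker\ell$.
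\end{notation}

The vectors $p_n(a)$ are computed from the directive sequence by
\begin{equation}\label{e:rec}
p_{n+1}(j_n)=p_n,\qquad p_{n+1}(a)=p_n(a)+k_np_n\quad(a\ne j_n).
\end{equation}
The lengths obey the same rule, and $\alpha=\lim p_n/q_n$.
Since every letter occurs infinitely often, \eqref{e:rec} also shows that the vectors $p_n$, $n\ge N$, span $\R^d$ for each~$N$.

\begin{definition}[Balance]
The word $\omega$ is \emph{$C$-balanced} if $\big||u|_a-|v|_a\big|\le C$ for all letters $a$ and all factors $u,v$ of equal length.
It is \emph{finitely balanced} if this holds for some~$C$.
Its \emph{discrepancy} $W(\omega)$ is the supremum of $\big||u|_a-\alpha_a|u|\big|$ over all letters $a$ and factors~$u$.
\end{definition}

As $\alpha_a|u|$ is an average of $|v|_a$ over the factors $v$ of length~$|u|$, the least admissible $C$ lies between $W(\omega)$ and $2W(\omega)$.

\begin{definition}[Eigenvalues and codings]
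A real number $\theta$ is an \emph{eigenvalue} if $F\circ T=e(\theta)F$ for some nonzero $F\in L^2(\mu)$.
It is a \emph{continuous eigenvalue} if $F$ can be chosen continuous.
The system is \emph{weakly mixing} if all its eigenvalues are integers.

For $d=3$, we say that $\omega$ \emph{codes a toral translation} if the translation by $(\alpha_1,\alpha_2)$ on $\R^2/\Z^2$ is minimal and there is a measurable map $\varphi:X\to\ker\ell$ with
\begin{equation}\label{e:cob}
\varphi(Tx)=\varphi(x)+\Pi P(x_0)\qquad\text{for almost every }x,
\end{equation}
such that $-(\varphi_1,\varphi_2)\bmod\Z^2$ is a measurable isomorphism from $(X,T,\mu)$ to this translation.
\end{definition}

In that case, $\varphi$ maps a set of full measure onto a measurable fundamental domain of $\Z^3\cap\ker\ell$.
The translation acts on this domain as an exchange of three pieces, one for each letter.
We do not require the domain to be bounded.

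\begin{definition}[Turning quotients]
Let $d=3$.
An index $n\ge1$ is a \emph{turn} if $j_{n-1}\ne j_{n+1}$.
There are infinitely many turns $n_1<n_2<\cdots$, and we put $n_0=0$.
The numbers $\kappa_r=k_{n_r}$, $r\ge1$, are the \emph{turning quotients}.
\end{definition}

The distinction between turns and other indices corresponds to the two types of multiplicative rules in~\cite{CFM08}.

\section{Results}\label{sec:res}

The first two theorems hold for every alphabet and every directive sequence.

\begin{theorem}\label{t:bal}
For each linear form $g$ on $\R^d$,
$$
\sup\big\{|g(P(u))|:\ u\text{ is a factor of }\omega\big\}=\sum_{n\ge0}k_n|g(p_n)|.
$$
In particular, $\omega$ is finitely balanced if and only if $\sum_nk_n|p_n-q_n\alpha|<\infty$.
\end{theorem}

\begin{theorem}\label{t:eig}
A real number $\theta$ is
\begin{enumerate}
\item a continuous eigenvalue if and only if $\sum_nk_n\|q_n\theta\|<\infty$;
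\item an eigenvalue if and only if $\sum_nk_n^2\|q_n\theta\|^2<\infty$.
\end{enumerate}
All eigenvalues belong to $\Z\alpha_1+\cdots+\Z\alpha_d$.
\end{theorem}

For the rest of this section, $d=3$.
The next theorem requires neither recurrence of the directive sequence nor finite balance, and it places no restriction on the weak partial quotients outside the turns.

\begin{theorem}\label{t:torus}
Let $(K_r)_{r\ge1}$ be real numbers with $K_r\ge\kappa_r$ and $\sum_rK_r^{-2}<\infty$, and put
$$
\rho_r=\exp\Big(-2\sum_{s=1}^r\frac1{K_s}\Big).
$$
\begin{enumerate}
\item If $\sum_r\rho_r<\infty$, then $\omega$ is finitely balanced.
\item If $\sum_r\rho_r^2<\infty$, then $\omega$ codes a toral translation.
\end{enumerate}
\end{theorem}

Both conditions are necessary whenever one can take $K_r=\kappa_r$.

\begin{theorem}\label{t:wm}
Suppose that $\sum_r\kappa_r^{-2}<\infty$, and put $\rho_r=\exp(-2\sum_{s=1}^r1/\kappa_s)$.
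\begin{enumerate}
\item If $\sum_r\rho_r=\infty$, then $\omega$ is not finitely balanced.
If in addition $r\rho_r$ is unbounded, then all continuous eigenvalues are integers.
\item If $\sum_r\rho_r^2=\infty$, then $(X,T,\mu)$ is weakly mixing.
\end{enumerate}
\end{theorem}

Hence an Arnoux-Rauzy system with $\sum\kappa_r^{-2}<\infty$ is either a translation of the $2$-torus or weakly mixing, according as the series
$$
\sum_{r\ge1}\exp\Big(-\frac4{\kappa_1}-\cdots-\frac4{\kappa_r}\Big)
$$
converges or diverges.
For comparison, the weak mixing theorem of~\cite{CFM08} assumes $\sum1/\kappa_r<\infty$, together with conditions on the neighbouring partial quotients.

\begin{corollary}\label{c:lin}
Let $\omega$ be any Arnoux-Rauzy word on three letters.
\begin{enumerate}
\item If $\limsup\kappa_r/r<2$, then $\omega$ is finitely balanced.
If $\kappa_r\ge2r$ for large~$r$, it is not.
\item If $\limsup\kappa_r/r<4$, then $\omega$ codes a toral translation.
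If $\kappa_r\ge4r$ for large~$r$, the system is weakly mixing.
\item If $\liminf\kappa_r/r>2$, then all continuous eigenvalues are integers.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\kappa_r\le cr$ for large~$r$, apply Theorem~\ref{t:torus} with $K_r=\max(\kappa_r,cr)$, for which $\rho_r=O(r^{-2/c})$.
If $\kappa_r\ge cr$ for large~$r$, then Theorem~\ref{t:wm} applies, and $\rho_r$ is at least a positive constant times $r^{-2/c}$.
\end{proof}

\begin{example}
The directive sequence $1^c\,2^{2c}\,3^{3c}\,1^{4c}\,2^{5c}\cdots$ has $\kappa_r=c(r+1)$.
It gives a coding of a toral translation for $c=1,2,3$, and a weakly mixing system for $c\ge4$.
The word is finitely balanced only for $c=1$.
For $c=3$, the system has pure discrete spectrum although all its continuous eigenfunctions are constant.
\end{example}

\begin{remark}
When $\sum\kappa_r^{-2}=\infty$ and Theorem~\ref{t:torus} does not apply, we do not decide whether $\omega$ codes a toral translation.
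Finite balance and weak mixing are still characterized by Theorems~\ref{t:bal} and~\ref{t:eig}.
\end{remark}

We finally fix the balance constant.
By the next statement, no refinement of the forbidden patterns of~\cite{BCS13}, even by a regular set of patterns, can characterize $2$-balance.

\begin{proposition}\label{p:aut}
For each $C\ge2$, the set of directive sequences of $C$-balanced Arnoux-Rauzy words on three letters is not recognized by a B\"uchi automaton.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Balances}\label{ss:bal}

Theorem~\ref{t:bal} rests on a description of the prefixes of $\omega$ as sums with unconstrained digits.
Such sums appear in the numeration systems of~\cite{JP04} and in the geometric palindromic closure of~\cite{DV12}.

\begin{lemma}\label{l:pref}
The Parikh vectors of the prefixes of $\omega$ are exactly the finite sums $\sum_n\delta_np_n$ with $\delta_n\in\{0,\ldots,k_n\}$.
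\end{lemma}

\begin{proof}
Let $\mathcal P(x)$ be the set of Parikh vectors of prefixes of an infinite word~$x$.
The prefixes of $\sigma_i(x)$ are the words $\sigma_i(u)$ and $\sigma_i(u)\,i$, where $u$ is a prefix of~$x$.
Iterating, we get
$$
\mathcal P(\omega)=M_N\mathcal P(\omega^{(N)})+\sum_{n<N}\{0,\ldots,k_n\}\,p_n.
$$
The set $M_N\mathcal P(\omega^{(N)})$ contains~$0$, and its other elements have norm at least $\min_aq_N(a)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bal}]
The differences of two elements of $\mathcal P(\omega)$ are, up to sign, the Parikh vectors of factors.
The supremum in the statement is therefore $\sup g(\mathcal P(\omega))-\inf g(\mathcal P(\omega))$.
By Lemma~\ref{l:pref}, these two terms are the sum of the positive $k_ng(p_n)$ and the sum of the negative ones.
Taking for $g$ the coordinates of $\Pi$ gives the second assertion.
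\end{proof}

\subsection{Eigenvalues}\label{ss:eig}

By induction on $n$, \eqref{e:rec} gives $q_n(b)\le q_n(a)+q_n(c)$ for all letters $a,b,c$ with $a\ne c$.
Moreover $q_n(j_{n-1})=q_{n-1}$ is the least of the $q_n(a)$.
Taking $a=j_n$ and $c=j_{n-1}$, we obtain, with $q_{-1}=1$,
\begin{equation}\label{e:len}
q_{n-1}\le q_n(b)\le q_n+q_{n-1}\le2q_n,\qquad k_nq_n+q_{n-1}\le q_{n+1}\le3k_nq_n;
\end{equation}
compare \cite[Lemma~7]{CFM08}.
In particular, the copies of $\tau_n(j_n)$ make up at least one third of each word $\tau_{n+1}(a)$.

This gives unique ergodicity.
Indeed, the frequency of a word $u$ in $\tau_{n+1}(a)$ is an average of its frequencies in the words $\tau_n(b)$, with weight at least $1/3$ on $b=j_n$, up to a summable error $|u|/q_n$.
So all these frequencies have a common limit.

A sequence in the image of $\sigma_i$ is decoded by cutting before each~$i$.
Hence each $x\in X$ has a unique representation
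$$
x=T^{t_n}\tau_n(x^{(n)}),\qquad x^{(n)}\in X^{(n)},\quad 0\le t_n<q_n(a_n),\quad a_n=x^{(n)}_0,
$$
which depends continuously on~$x$.
We have $x^{(n)}=T^{\delta_n}\sigma_{j_n}^{k_n}(x^{(n+1)})$ and $t_{n+1}=t_n+\delta_nq_n$, where the \emph{digit} $\delta_n\in\{0,\ldots,k_n\}$ and the sequence $x^{(n+1)}$ are functions of $x^{(n)}$.
We regard all these as random variables on $(X,\mu)$.
By invariance of~$\mu$, the position $t_n$ is uniformly distributed when $x^{(n)}$ is given.
Consequently
\begin{equation}\label{e:doeblin}
\mu\big(a_n=j_n\mid x^{(n+1)}\big)\ge1/3.
\end{equation}
Put $\lambda_n(a)=\mu(a_n=a,\,t_n=0)$ and $\Lambda_n=\sum_a\lambda_n(a)$.
Then
\begin{equation}\label{e:freq}
\sum_a\lambda_n(a)p_n(a)=\alpha,\qquad\sum_a\lambda_n(a)q_n(a)=1,\qquad\Lambda_n\to0.
\end{equation}
The map $\tau_n$ conjugates $X^{(n)}$ to the system induced on $\{t_n=0\}$.
So the letter frequencies of $\omega^{(n)}$ are $\lambda_n(a)/\Lambda_n$, and the law of $x^{(n)}$ is equivalent to the invariant measure of $X^{(n)}$.

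\begin{lemma}\label{l:var}
Let $(v_n)$ be real numbers with $\sum k_n^2v_n^2<\infty$.
Then $\sum_n(\delta_n-\E\delta_n)v_n$ converges in $L^2(\mu)$, and the square of its norm is at most $7\sum k_n^2v_n^2$.
\end{lemma}

\begin{proof}
For $m<n$, the variable $\E(\delta_m\mid x^{(n)})$ is a function of~$a_n$.
The difference between its extreme values is at most $k_m$ for $n=m+1$.
By~\eqref{e:doeblin}, this difference is multiplied by at most $2/3$ when $n$ increases by one.
Since $\delta_n$ is a function of $x^{(n)}$, we get $|\mathrm{Cov}(\delta_m,\delta_n)|\le(2/3)^{n-m-1}k_mk_n$.
The variance of $\sum_{n\in I}\delta_nv_n$ is thus at most $7\sum_{n\in I}k_n^2v_n^2$ for every finite set~$I$.
\end{proof}

Given $\theta$, let $\varepsilon_n\in(-\frac12,\frac12]$ be congruent to $q_n\theta$ modulo~$1$.

\begin{lemma}\label{l:lift}
If $k_n\varepsilon_n\to0$, there is a linear form $f$ with integer coefficients such that $g=\theta\ell-f$ satisfies $g(\alpha)=0$ and $g(p_n)=\varepsilon_n$ for all large~$n$.
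\end{lemma}

\begin{proof}
For a finite interval $I$ of indices, put $E(I)=\sum_{l\in I}k_l\varepsilon_l$.
We claim that $E(I)\to0$ as $\min I\to\infty$, and argue by induction on the number $s$ of distinct letters $j_l$, $l\in I$.
For $s\le1$, this is the hypothesis.
Let $s\ge2$, and let $a$ be one of the $s$ letters.
Removing the indices $l$ with $j_l=a$ cuts $I$ into intervals with fewer letters.
If $m<m'$ are consecutive removed indices, then $q_{m'}=q_m+\sum_{m<l<m'}k_lq_l$ by~\eqref{e:rec}.
So $\varepsilon_{m'}-\varepsilon_m-E((m,m'))$ is an integer, and by induction it vanishes when $\min I$ is large.
The sum $\sum_{l\in I,\,j_l\ne a}k_l\varepsilon_l$ therefore telescopes to a difference of two terms $\varepsilon_m$, plus the contributions of the two end intervals.
Hence it tends to~$0$.
Summing over $a$ gives $(s-1)E(I)\to0$, which proves the claim.

For large $n$, put $\varepsilon_n(a)=\varepsilon_m+E((m,n))$, where $m$ is the last index less than $n$ with $j_m=a$.
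This number is congruent to $q_n(a)\theta$ and tends to~$0$.
Thus there is $N$ such that $\varepsilon_n(j_n)=\varepsilon_n$ for $n\ge N$, and the $\varepsilon_n(a)$ then satisfy the recurrence~\eqref{e:rec}.
Define $g$ by $g(p_N(a))=\varepsilon_N(a)$.
Then $\theta\ell-g$ takes integer values on a basis of~$\Z^d$, and $g(p_n(a))=\varepsilon_n(a)$ for all $n\ge N$.
Letting $n\to\infty$ in~\eqref{e:freq} gives $g(\alpha)=0$.
\end{proof}

The martingale in the next proof is the one used for linearly recurrent systems in~\cite{CDHM03,BDM05}.

\begin{proof}[Proof of Theorem~\ref{t:eig}]
Suppose that $\sum k_n^2\varepsilon_n^2<\infty$.
By Lemma~\ref{l:var}, the functions $\psi_n=\sum_{m<n}(\delta_m-\E\delta_m)\varepsilon_m$ converge in $L^2$ to some~$\psi$.
Modulo~$1$, $\psi_n$ differs from $\theta t_n$ by a constant, and $t_n\circ T=t_n+1$ outside a set of measure~$\Lambda_n$.
Hence $e(\psi)$ is an eigenfunction for~$\theta$.
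If $\sum k_n|\varepsilon_n|<\infty$, the convergence is uniform and $\psi$ is continuous.

Conversely, let $F$ be an eigenfunction for~$\theta$, normalized by $|F|=1$.
Assume first that $F$ is continuous, and choose $x\in X$ with $x_{[0,\infty)}=\omega$.
Let $t$ be a finite sum of numbers $q_n$ with $n>N$, each taken at most $k_n$ times.
By Lemma~\ref{l:pref} for $\omega^{(N+1)}$, we have $t=|\tau_{N+1}(u)|$ for a prefix $u$ of $\omega^{(N+1)}$.
So $\tau_N(j_N)$ occurs in $\omega$ at both positions $0$ and~$t$.
With $m=\lfloor q_N/2\rfloor$, the points $T^mx$ and $T^{m+t}x$ are therefore close when $N$ is large, uniformly in~$t$.
Fix $N$ so large that this forces $\|t\theta\|\le1/10$ for all such~$t$.
Now add the positive $\varepsilon_n$, $n>N$, one at a time, repeating $\varepsilon_n$ exactly $k_n$ times.
Each term is at most $1/10$ and each partial sum is within $1/10$ of an integer, so the partial sums stay in $[0,1/10]$.
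The negative terms are treated in the same way, and $\sum k_n|\varepsilon_n|<\infty$.

Now let $F$ be only measurable.
The partitions defined by $(a_n,t_n)$ are nested.
They generate the $\sigma$-algebra modulo~$\mu$, because $(a_n,t_n)$ determines $x_{[-m,m]}$ outside a set of measure at most $2m\Lambda_n$.
The martingale $F_n=\E(F\mid a_n,t_n)$ thus converges to $F$ in~$L^2$, and
\begin{equation}\label{e:mart}
\sum_{n\ge1}\|F_{n+2}-F_{n-1}\|_{L^2}^2\le3.
\end{equation}
It has the form $F_n=c_n(a_n)e(\theta t_n)$, and $|c_n(j_n)|\to1$ because $\mu(a_n=j_n)\ge1/3$.

Consider the atoms on which $a_{n+2}=j_{n+2}$ and
$$
t_{n+2}=hq_{n+1}+sq_n+t,\qquad0\le h<k_{n+1},\quad0\le s\le k_n,\quad0\le t<k_{n-1}q_{n-1}.
$$
By~\eqref{e:len}, these positions are less than $q_{n+2}$.
Each is listed at most twice: at most once with $s<k_n$ and at most once with $s=k_n$.
A block $\tau_n(a)$ of the decomposition starts at position $hq_{n+1}+sq_n$.
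Since the image of any infinite word under $\sigma_{j_{n-1}}^{k_{n-1}}$ begins with $j_{n-1}^{k_{n-1}}$, this position is followed by $k_{n-1}$ blocks $\tau_{n-1}(j_{n-1})$.
Hence the value of $F_{n-1}$ on these atoms does not depend on~$s$, whereas that of $F_{n+2}$ is proportional to $e(s\varepsilon_n)$.
There is an absolute constant $c>0$ such that
$$
\min_{z\in\mathbb C}\sum_{s=0}^k|e(s\varepsilon)-z|^2=\frac1{2k+2}\sum_{s,s'=0}^k|e(s\varepsilon)-e(s'\varepsilon)|^2\ge c\,k\min(1,k^2\varepsilon^2)
$$
for $k\ge1$ and $|\varepsilon|\le1/2$.
It follows that
$$
2\|F_{n+2}-F_{n-1}\|_{L^2}^2\ge c\,|c_{n+2}(j_{n+2})|^2\,\lambda_{n+2}(j_{n+2})\,k_{n+1}k_nk_{n-1}q_{n-1}\min(1,k_n^2\varepsilon_n^2).
$$
Here $k_{n+1}k_nk_{n-1}q_{n-1}\ge q_{n+2}/27$ by~\eqref{e:len}, and $\lambda_{n+2}(j_{n+2})q_{n+2}\ge1/3$ by~\eqref{e:doeblin}.
So \eqref{e:mart} gives $\sum k_n^2\varepsilon_n^2<\infty$.
Finally, Lemma~\ref{l:lift} shows that $\theta=f(\alpha)$ for an integer form~$f$.
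\end{proof}

\subsection{Toral translations}\label{ss:torus}

From now on $d=3$.
To prove Theorem~\ref{t:torus}, we measure the area between the broken lines of two words, and show that $\tau_{n_r}$ multiplies the area per unit length by $O(\rho_r)$.
This contraction outweighs the fluctuations of the desubstituted words, which need not be bounded.

For words $u,v$ with $P(u)=P(v)$, define the polynomial
$$
Q(u,v)=\sum_{t=0}^{|u|}\big(P(u_{[0,t)})-P(v_{[0,t)})\big)z^t
$$
with coefficients in $\Z^3$, and let $|Q(u,v)|$ be the sum of the norms of its coefficients.
We have
\begin{equation}\label{e:Q}
Q(u,v)+Q(v,w)=Q(u,w),\qquad Q(wuw',wvw')=z^{|w|}Q(u,v)
\end{equation}
whenever the terms are defined.
Put
$$
Q_n(a,b)=Q(\tau_n(ab),\tau_n(ba)),\qquad B_n=\max_{a,b}|Q_n(a,b)|.
$$
Pairs of words with equal Parikh vectors are also the objects of the balanced pair algorithm~\cite{SS02}, and the recurrence for $Q_n$ below is a one-variable form of the action of a substitution on faces~\cite{SAI01}.

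For infinite words $U,V$, put $\Delta_t(U,V)=|P(U_{[0,t)})-P(V_{[0,t)})|$.

\begin{lemma}\label{l:area}
If $U$ has the same letter frequencies as $\omega^{(n)}$, then for every infinite word~$V$,
$$
\liminf_{N\to\infty}\frac1N\sum_{t<N}\Delta_t(\tau_nU,\tau_nV)\le\Lambda_nB_n\limsup_{S\to\infty}\frac1S\sum_{s<S}\Delta_s(U,V).
$$
\end{lemma}

\begin{proof}
Consider first finite words with $P(u)=P(v)$.
Let $\chi$ be the permutation that sends, for all $h$ and~$a$, the position of the $h$th letter $a$ in $u$ to that of the $h$th letter $a$ in~$v$.
Then $\sum_s|\chi(s)-s|=|Q(u,v)|$.
This sum bounds the number of inversions of~$\chi$, by an inequality of Diaconis and Graham~\cite{DG77}: if $s<t$ and $\chi(s)>\chi(t)$, then $s\le\chi(t)<\chi(s)$ or $\chi(t)<s<t$.
So $u$ is transformed into $v$ by at most $|Q(u,v)|$ exchanges of adjacent letters, and \eqref{e:Q} gives
\begin{equation}\label{e:lip}
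|Q(\tau_nu,\tau_nv)|\le B_n|Q(u,v)|.
\end{equation}

We may assume that the upper limit in the statement is finite.
Then $\Delta_S(U,V)$ is bounded along an infinite set of integers~$S$.
For such $S$, append boundedly many letters to $U_{[0,S)}$ and $V_{[0,S)}$ to obtain words $u,v$ with $P(u)=P(v)$.
We have $|Q(u,v)|=\sum_{s<S}\Delta_s(U,V)+O(1)$.
By~\eqref{e:freq}, the words $\tau_nu$ and $\tau_nv$ have length $S/\Lambda_n+o(S)$.
They are prefixes of $\tau_nU$ and $\tau_nV$ except for boundedly many final letters, so \eqref{e:lip} gives the result.
\end{proof}

The estimate of $B_n$ uses four numbers $m_n(0),\ldots,m_n(3)$.
They are all equal to $2$ for $n=0$.
With $i=j_n$, $k=k_n$ and $\A=\{i,a,b\}$, we set
\begin{equation}\label{e:m}
\begin{aligned}
m_{n+1}(i)&=(k+1)m_n(i)+k\,m_n(0),&\qquad m_{n+1}(a)&=m_n(a),\\
m_{n+1}(0)&=k\,m_n(i)+(k-1)m_n(0),&m_{n+1}(b)&=m_n(b),
\end{aligned}
\end{equation}
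and we define
$$
\gamma_n=m_n(a)+m_n(b)-m_n(i)-m_n(0).
$$

\begin{lemma}\label{l:m}
We have $|Q_n(a,b)|\le m_n(c)$ whenever $\{a,b,c\}=\A$.
Moreover $\gamma_n\ge0$, and
\begin{equation}\label{e:gamma}
\gamma_n+\gamma_{n+1}=2m_n(c)\qquad\text{for the letter }c\notin\{j_n,j_{n+1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_n=Q_n(1,2)+Q_n(2,3)+Q_n(3,1)$.
We prove the first assertion together with $|R_n|\le m_n(0)$.
Both hold for $n=0$.
Let $i=j_n$ and $k=k_n$, and name the other letters so that $R_n=Q_n(a,b)+Q_n(b,i)+Q_n(i,a)$.
Put $\zeta=z^{q_n}$ and $[k]=1+\zeta+\cdots+\zeta^{k-1}$.
By~\eqref{e:Q},
$$
Q_{n+1}(b,i)=\zeta^kQ_n(b,i),\qquad Q_{n+1}(i,a)=\zeta^kQ_n(i,a).
$$
Following the exchanges $ai^kb\to i^kab\to i^kba\to bi^ka$, we find
\begin{align*}
\zeta^{-k}Q_{n+1}(a,b)&=[k]Q_n(a,i)+\zeta^kQ_n(a,b)+[k]Q_n(i,b)\\
&=[k+1]Q_n(a,b)-[k]R_n.
\end{align*}
Adding the three identities gives
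$$
\zeta^{-k}R_{n+1}=\zeta[k]Q_n(a,b)-\zeta[k-1]R_n.
$$
Taking norms and comparing with~\eqref{e:m} completes the induction.

Now name the letters so that $b=j_{n+1}$.
Since $m_{n+1}(i)-m_{n+1}(0)=m_n(i)+m_n(0)$, we have
\begin{equation}\label{e:gamma2}
\gamma_{n+1}=m_n(i)+m_n(0)+m_n(a)-m_n(b),
\end{equation}
which gives~\eqref{e:gamma}.
We show by induction that $\gamma_n\ge0$ and that each of $m_n(1),m_n(2),m_n(3)$ is at most the sum of the three other numbers~$m_n(\cdot)$.
This is clear for $n=0$.
If it holds for~$n$, then $\gamma_{n+1}\ge0$ by~\eqref{e:gamma2}.
The inequality for $m_{n+1}(i)$ is equivalent to $\gamma_n\ge0$.
Those for $a$ and $b$ persist because $m_{n+1}(i)+m_{n+1}(0)\ge m_n(i)+m_n(0)$.
\end{proof}

We weight the numbers $m_n(c)$ by $\xi_n(c)=\Lambda_n-\lambda_n(c)$, and put
$$
\xi_n=\xi_n(j_n),\qquad Z_n=\sum_{c\in\A}\xi_n(c)\,m_n(c).
$$
Counting blocks gives $\lambda_n(a)=\lambda_{n+1}(a)$ for $a\ne j_n$, and $\lambda_n(j_n)=\lambda_{n+1}(j_n)+k_n\xi_n$.
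Hence
\begin{equation}\label{e:xi}
\xi_{n+1}(j_n)=\xi_n,\qquad\xi_n(a)=\xi_{n+1}(a)+k_n\xi_n\quad(a\ne j_n),
\end{equation}
and we deduce successively
\begin{equation}\label{e:xi2}
k_n\xi_n\le\lambda_n(j_n),\qquad\Lambda_n\le2\lambda_n(j_n),\qquad\Lambda_{n+1}\le2\xi_n,\qquad k_{n+1}\xi_{n+1}\le\xi_n.
\end{equation}

\begin{lemma}\label{l:Z}
We have $Z_0=4$, $Z_n-Z_{n+1}=k_n\xi_n\gamma_n\ge0$, and
$$
k_n|\Pi p_n|\le\Lambda_nB_n\le2Z_n.
$$
\end{lemma}

\begin{proof}
The value of $Z_0$ follows from $\Lambda_0=1$.
With the notation of~\eqref{e:m}, we have $m_{n+1}(i)=m_n(i)+k(m_n(a)+m_n(b)-\gamma_n)$.
Together with~\eqref{e:xi}, this gives the formula for $Z_n-Z_{n+1}$.
Lemma~\ref{l:m} gives $B_n\le m_n(a)+m_n(b)$.
Both $\xi_n(a)$ and $\xi_n(b)$ are at least $\lambda_n(i)\ge\Lambda_n/2$, so $\Lambda_nB_n\le2Z_n$.

The value of $Q_n(i,c)$ at $z=1$ is $q_n(c)p_n-q_np_n(c)$.
By~\eqref{e:freq},
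$$
\Pi p_n=\sum_{c\ne i}\lambda_n(c)\big(q_n(c)p_n-q_np_n(c)\big).
$$
Thus $k_n|\Pi p_n|\le k_n\xi_nB_n\le\Lambda_nB_n$.
\end{proof}

The next proposition is the central estimate.
It expresses that the $r$th turn removes a proportion of about $2/\kappa_r$ from~$Z_n$.

\begin{proposition}\label{p:decay}
Let $K_r$ and $\rho_r$ be as in Theorem~\ref{t:torus}.
Then $Z_{n_r}\le C\rho_r$ for all $r\ge0$, where $C$ depends only on an upper bound for $\sum K_r^{-2}$.
\end{proposition}

\begin{proof}
Put $L_l=Z_l-Z_{l+1}=k_l\xi_l\gamma_l$ and $Y_r=Z_{n_r+1}$.
By~\eqref{e:xi2},
\begin{equation}\label{e:small}
\xi_n\gamma_l\le L_l/k_n\qquad\text{for }l\in\{n-1,n\}.
\end{equation}
Let $r\ge2$, $n=n_r$, $n'=n_{r+1}$ and $(j_{n-1},j_n,j_{n+1})=(a,i,b)$.
By \eqref{e:xi} and~\eqref{e:xi2}, both $\xi_n(a)$ and $\xi_n(b)$ are at most $(\kappa_r+2)\xi_n$.
Also $m_n(i)\le m_n(a)+m_n(b)$.
Using~\eqref{e:gamma} at $n-1$ and at~$n$, we get
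\begin{equation}\label{e:turn}
\frac{2Y_r}{\kappa_r+3}\le\frac{2Z_n}{\kappa_r+3}\le2\xi_n\big(m_n(a)+m_n(b)\big)=\xi_n(\gamma_{n-1}+2\gamma_n+\gamma_{n+1}).
\end{equation}
Since $n-1>n_{r-2}$, inequality~\eqref{e:small} gives
$$
\xi_n(\gamma_{n-1}+2\gamma_n)\le\frac2{\kappa_r}(Y_{r-2}-Y_r).
$$

To treat $\xi_n\gamma_{n+1}$, note that $j_l$ alternates between $i$ and $b$ for $n\le l\le n'$.
By~\eqref{e:gamma}, we have $\gamma_{l+1}=\gamma_{l-1}$ for $n<l<n'$.
So $\gamma_l=\gamma_{n+1}$ for all $l$ in the set $J=\{l:\,n<l\le n',\ j_l=b\}$.
By \eqref{e:xi} and~\eqref{e:xi2},
$$
\xi_n=\xi_{n+1}(i)=\sum_{l\in J}k_l\xi_l+\xi_{n'+1}(i)\le\sum_{l\in J}k_l\xi_l+2\xi_{n'}.
$$
As $J$ contains $n'-1$ or~$n'$, we can apply \eqref{e:small} at~$n'$, and obtain
$$
\xi_n\gamma_{n+1}\le\Big(1+\frac2{\kappa_{r+1}}\Big)\sum_{l\in J}L_l\le\Big(1+\frac2{\kappa_{r+1}}\Big)(Y_r-Y_{r+1}).
$$

Put $u_r=\log(Y_{r-1}/Y_r)\ge0$.
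We claim that
\begin{equation}\label{e:u}
\frac2{\kappa_r+3}\le\frac4{\kappa_r}(u_{r-1}+u_r)+\Big(1+\frac2{\kappa_{r+1}}\Big)u_{r+1}.
\end{equation}
This is trivial if $u_{r-1}+u_r\ge1$.
Otherwise, insert the two preceding estimates in~\eqref{e:turn}, divide by~$Y_r$, and use $\exp(t)-1\le2t$ for $0\le t\le1$ and $1-\exp(-t)\le t$.

It remains to absorb the error terms in~\eqref{e:u}.
Put $s_r=u_{r-1}+u_r+u_{r+1}+u_{r+2}$.
Since $\kappa+3\le4\kappa$ for $\kappa\ge1$, inequality~\eqref{e:u} at $r+1$ gives $1/\kappa_{r+1}\le8s_r$.
Returning to~\eqref{e:u} at~$r$, we find
$$
\frac2{\kappa_r+3}(1-8s_r)\le(1+16s_r)u_{r+1}.
$$
Let $\beta_r=1/(K_r+3)$ for $r\ge1$, and $\beta_r=0$ otherwise.
As $(1-8s)/(1+16s)\ge1-24s$ for $s\ge0$, and $u_{r+1}\ge0$, we obtain
$$
2\beta_r\le u_{r+1}+48\beta_rs_r.
$$
Multiply this by $c_r=(1+48\sum_{|l-r|\le3}\beta_l)^{-1}$ and sum over $2\le r\le R$.
The term $u_l$ occurs only for $l-2\le r\le l+1$.
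For these $r$, we have $c_r\le(1+48\sum_{h=l-2}^{l+1}\beta_h)^{-1}$, so the total coefficient of $u_l$ is at most~$1$.
Therefore
$$
\log\frac{Y_0}{Y_{R+2}}=\sum_{l=1}^{R+2}u_l\ge2\sum_{r=2}^Rc_r\beta_r\ge2\sum_{r=2}^R\beta_r-672\sum_r\beta_r^2.
$$
The proposition follows, because $1/K_r-\beta_r\le3K_r^{-2}$, $K_r\ge1$, $Y_0\le4$ and $Z_{n_r}\le Y_{r-1}$.
\end{proof}

The indices between two turns are controlled by the turns themselves.

\begin{lemma}\label{l:between}
Let $g$ be a linear form, $r\ge0$, and $G=|g(p_{n_r})|+|g(p_{n_{r+1}})|$.
Then $|g(p_n)|\le G$ for $n_r\le n\le n_{r+1}$, and $\sum_{n_r<n<n_{r+1}}k_n|g(p_n)|\le2G$.
\end{lemma}

\begin{proof}
By~\eqref{e:rec}, the sequence $g(p_n)$ solves $f_{n+1}=k_nf_n+f_{n-1}$ for $n_r<n<n_{r+1}$.
A solution with $f_{n_r}=0<f_{n_r+1}$ is nondecreasing, and we can normalize it by $f_{n_{r+1}}=1$.
It then satisfies $|f_n|\le1$ and $\sum k_n|f_n|=\sum(f_{n+1}-f_{n-1})\le2$.
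Replacing $f_n$ by $(-1)^nf_n$ reverses the direction of the recurrence.
So there is also a solution with $f_{n_r}=1$ and $f_{n_{r+1}}=0$ that satisfies the same bounds.
The sequence $g(p_n)$ is the combination of these two solutions with coefficients $g(p_{n_{r+1}})$ and $g(p_{n_r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
In this proof, $C$ denotes constants that depend only on an upper bound for $\sum K_r^{-2}$.
By Lemma~\ref{l:Z} and Proposition~\ref{p:decay}, we have $k_{n_r}|\Pi p_{n_r}|\le C\rho_r$.
Lemma~\ref{l:between}, applied to the coordinates of~$\Pi$, then gives
\begin{equation}\label{e:sums}
\sum_{n\ge0}k_n|\Pi p_n|\le C\sum_{r\ge0}\rho_r,\qquad\sum_{n\ge0}k_n^2|\Pi p_n|^2\le C\sum_{r\ge0}\rho_r^2.
\end{equation}
Assertion~(1) now follows from Theorem~\ref{t:bal}.

Assume that $\sum\rho_r^2<\infty$.
We first construct the factor map.
By Lemma~\ref{l:var}, the series
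$$
\varphi=\sum_{n\ge0}(\delta_n-\E\delta_n)\,\Pi p_n
$$
converges in~$L^2$.
Let $P_n(x)=\sum_{m<n}\delta_mp_m$, which is the Parikh vector of $x_{[-t_n,0)}$.
Outside a set of measure $\Lambda_n$ we have $P_n(Tx)=P_n(x)+P(x_0)$, so $\varphi$ satisfies~\eqref{e:cob}.
If an integer form $f$ vanishes at~$\alpha$, then the integers $f(p_n)=f(\Pi p_n)$ tend to~$0$.
They vanish for large~$n$, whence $f=0$.
The translation by $(\alpha_1,\alpha_2)$ is therefore minimal and uniquely ergodic, and $\Phi=-(\varphi_1,\varphi_2)\bmod\Z^2$ is a factor map onto it.

We have to show that $\Phi$ is injective on a set of full measure.
Let $\nu$ be the relatively independent self-joining of $\mu$ over~$\Phi$.
It is invariant under $T\times T$, both its marginals are~$\mu$, and
$$
w(x,y)=\varphi(x)-\varphi(y)\in\Z^3\cap\ker\ell
$$
for $\nu$-almost every $(x,y)$.
By~\eqref{e:cob},
\begin{equation}\label{e:w}
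w(T^tx,T^ty)=w(x,y)+P(x_{[0,t)})-P(y_{[0,t)}).
\end{equation}
It suffices to prove that $w=0$ almost everywhere.
Indeed, \eqref{e:w} and invariance then show that $\nu$ is carried by the diagonal, so that the conditional measures of $\mu$ over $\Phi$ are point masses.

Fix $R\ge1$, and let $n=n_R$ and $M=M_n$.
The turning quotients of $\omega^{(n)}$ are $\kappa_{R+1},\kappa_{R+2},\ldots$, so the above construction applies to $\omega^{(n)}$, with $\rho_{R+r}/\rho_R$ in place of~$\rho_r$.
Denote the resulting objects by $\mu',\alpha',\Pi',\varphi'$.
Lemma~\ref{l:var} and~\eqref{e:sums} give
\begin{equation}\label{e:phi}
\int|\varphi'|\,d\mu'\le\frac C{\rho_R}\Big(\sum_{r\ge R}\rho_r^2\Big)^{1/2}.
\end{equation}
By~\eqref{e:freq}, the kernel of $\Pi M$ is $\R\alpha'$, so $\Pi M=\Pi M\Pi'$.
Equation~\eqref{e:cob} for $\varphi$ and $\varphi'$ shows that $\varphi\circ\tau_n-\Pi M\varphi'$ is shift invariant on~$X^{(n)}$, hence almost everywhere constant.
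Consequently
\begin{equation}\label{e:renorm}
\varphi(x)=\Pi P_n(x)+\Pi M\varphi'(x^{(n)})+\text{constant}.
\end{equation}

Take a $\nu$-typical pair $(x,y)$, write $x'=x^{(n)}$ and $y'=y^{(n)}$, and put
$$
w'=M^{-1}\big(w(x,y)-P_n(x)+P_n(y)\big)\in\Z^3.
$$
By~\eqref{e:renorm}, we have $\Pi Mw'=\Pi M(\varphi'(x')-\varphi'(y'))$, and thus $\Pi'w'=\varphi'(x')-\varphi'(y')$.
Choose any words $u,v$ with $P(u)-P(v)=w'$, and set
$$
U=u\,x'_{[0,\infty)},\qquad V=v\,y'_{[0,\infty)}.
$$
The vector $P(U_{[0,s)})-P(V_{[0,s)})$ lies in $\ker\ell$, so it is fixed by~$\Pi'$.
For $s\ge\max(|u|,|v|)$, equation~\eqref{e:cob} therefore shows that it equals $\varphi'(T^{s-|u|}x')-\varphi'(T^{s-|v|}y')$.
The ergodic theorem, applied to $x'$ and $y'$ separately, yields
$$
\limsup_{S\to\infty}\frac1S\sum_{s<S}\Delta_s(U,V)\le2\int|\varphi'|\,d\mu'.
$$
On the other hand, $\tau_nU=\hat u\,x_{[0,\infty)}$ and $\tau_nV=\hat v\,y_{[0,\infty)}$ for words $\hat u,\hat v$ with
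$$
P(\hat u)-P(\hat v)=Mw'+P_n(x)-P_n(y)=w(x,y).
$$
In particular $|\hat u|=|\hat v|$, and \eqref{e:w} gives $\Delta_{|\hat u|+t}(\tau_nU,\tau_nV)=|w(T^tx,T^ty)|$.
By Lemma~\ref{l:area}, the limit of the ergodic averages of $|w|$ is almost surely at most $2\Lambda_nB_n\int|\varphi'|\,d\mu'$.
We integrate, and use Lemma~\ref{l:Z}, Proposition~\ref{p:decay} and~\eqref{e:phi}:
$$
\int|w|\,d\nu\le4Z_{n_R}\int|\varphi'|\,d\mu'\le C\Big(\sum_{r\ge R}\rho_r^2\Big)^{1/2}.
$$
The constant does not depend on~$R$.
Letting $R\to\infty$ gives $w=0$.
\end{proof}

\subsection{Imbalances}\label{ss:imb}

Let $g$ be a nonzero linear form with $g(\alpha)=0$, and put $\eta_r=g(p_{n_r})$.
For $n_r\le n\le n_{r+1}$, the letter $j_n$ takes only two values $c,c'$.
Let $c''$ be the third letter.
By~\eqref{e:rec}, the numbers
$$
D_r=g\big(p_n(c'')-p_n(c)-p_n(c')\big),\qquad N_r=\big|g(p_n(c))\,q_n(c')-g(p_n(c'))\,q_n(c)\big|
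$$
do not depend on $n$ in this range.

\begin{lemma}\label{l:dich}
Under the hypotheses of Theorem~\ref{t:wm}, let $r_0\ge1$ be such that $\kappa_r\ge10$ for all $r\ge r_0$.
\begin{enumerate}
\item If $|\eta_r|\le|D_r|$ for some $r\ge r_0$, then $\kappa_r|\eta_r|/\rho_r$ has a positive limit.
\item Otherwise, $(N_r)_{r\ge r_0}$ is strictly increasing and $N_r=O(1/\rho_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge1$, $n=n_r$ and $(j_{n-1},j_n,j_{n+1})=(a,i,b)$.
Write $g_a=g(p_n(a))=g(p_{n-1})$ and $g_b=g(p_n(b))=g(p_{n+1})-\kappa_r\eta_r$.
Lemma~\ref{l:between} gives
\begin{equation}\label{e:gab}
|g_a|\le|\eta_{r-1}|+|\eta_r|,\qquad|g_b+\kappa_r\eta_r|\le|\eta_r|+|\eta_{r+1}|.
\end{equation}
We have $D_{r-1}=g_b-g_a-\eta_r$ and $D_r=g_a-g_b-\eta_r$.
Moreover, $\lambda_n(i)\eta_r+\lambda_n(a)g_a+\lambda_n(b)g_b=0$ by~\eqref{e:freq}, so that $\kappa_r|\eta_r|\le\max(|g_a|,|g_b|)$ by~\eqref{e:xi2}.
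These relations imply
\begin{align}
D_r&=-D_{r-1}-2\eta_r,\label{e:D1}\\
(\kappa_r-2)|\eta_r|&\le|\eta_{r-1}|+|D_{r-1}|,\label{e:D2}\\
|D_{r-1}+\kappa_r\eta_r|&\le|\eta_{r-1}|+3|\eta_r|+|\eta_{r+1}|.\label{e:D3}
\end{align}

Suppose first that $|\eta_{r-1}|\le|D_{r-1}|$ for some $r>r_0$.
Then \eqref{e:D2} and~\eqref{e:D1} give
$$
|\eta_r|\le\frac{2|D_{r-1}|}{\kappa_r-2}\le\frac{|D_{r-1}|}4,\qquad\frac12|D_{r-1}|\le|D_r|\le\frac32|D_{r-1}|.
$$
So $|\eta_r|\le|D_r|$, and these inequalities persist for all larger~$r$.
We have $D_{r-1}\ne0$, since otherwise Lemma~\ref{l:between} would give $g(p_n)=0$ for all large~$n$, and so $g=0$.
For large~$r$, \eqref{e:D3} now reads
$$
\kappa_r\eta_r=-D_{r-1}\big(1+O(\kappa_{r-1}^{-1}+\kappa_r^{-1}+\kappa_{r+1}^{-1})\big),
$$
and \eqref{e:D1} becomes
$$
-\frac{D_r}{D_{r-1}}=1-\frac2{\kappa_r}+O(\kappa_{r-1}^{-2}+\kappa_r^{-2}+\kappa_{r+1}^{-2}).
$$
The errors in the last formula are summable, so $|D_r|/\rho_r$ has a positive limit.
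Since $\kappa_r\to\infty$, this proves~(1).

Suppose now that $|D_r|<|\eta_r|$ for all $r\ge r_0$.
For these $r$, \eqref{e:D2} and~\eqref{e:D1} give
$$
|\eta_{r+1}|\le\frac{2|\eta_r|}{\kappa_{r+1}-2}\le|\eta_r|,\qquad|D_r|\le3|\eta_{r+1}|\le\frac{6|\eta_r|}{\kappa_{r+1}-2}.
$$
Fix $r>r_0$.
Changing $g$ into $-g$ does not affect the numbers $N_s$, so we may assume $\eta_r>0$.
By~\eqref{e:gab}, we have $g_b\le-(\kappa_r-2)\eta_r$, and then $g_a=g_b+\eta_r+D_r\le-(\kappa_r-4)\eta_r$.
Hence
$$
N_{r-1}=\eta_rq_n(a)-g_aq_n\ge(\kappa_r-4)\eta_rq_n,\qquad N_r=\eta_rq_n(b)-g_bq_n,
$$
and
$$
N_r-N_{r-1}=\eta_r\big(q_n(b)-q_n(a)\big)+(\eta_r+D_r)q_n.
$$
As $q_n(a)=q_{n-1}$, we have $0\le q_n(b)-q_n(a)\le q_n$ by~\eqref{e:len}.
Therefore $0<N_r-N_{r-1}\le(2\eta_r+|D_r|)q_n$, which gives
$$
1<\frac{N_r}{N_{r-1}}\le1+\frac2{\kappa_r}+O(\kappa_r^{-2}+\kappa_{r+1}^{-2}).
$$
This proves~(2).
\end{proof}

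\begin{proof}[Proof of Theorem~\ref{t:wm}]
There is a nonzero form $g$ that vanishes at $\alpha$ and at $p_{n_{r_0}}$.
It falls under case~(1) of Lemma~\ref{l:dich}.
If $\sum\rho_r=\infty$, then $\sum k_n|g(\Pi p_n)|=\sum k_n|g(p_n)|=\infty$, and Theorem~\ref{t:bal} shows that $\omega$ is not finitely balanced.

Let now $\theta\notin\Z$ be an eigenvalue.
Theorem~\ref{t:eig} and Lemma~\ref{l:lift} provide a form $g=\theta\ell-f$, with $f$ integral, such that $g(\alpha)=0$ and $|\eta_r|=\|q_{n_r}\theta\|$ for large~$r$.
This form is nonzero because $\theta\notin\Z$.
In case~(1) of Lemma~\ref{l:dich}, Theorem~\ref{t:eig} gives $\sum\rho_r^2<\infty$, and even $\sum\rho_r<\infty$ if $\theta$ is a continuous eigenvalue.
In case~(2), observe that $\theta$ cancels in the definition of~$N_r$, so that $N_r$ is an integer.
Strict monotonicity forces $N_r\ge r-r_0$.
Hence $\rho_r=O(1/r)$, and again $\sum\rho_r^2<\infty$.
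Both statements on eigenvalues follow.
\end{proof}

The last proof uses the fact that a word of discrepancy less than $3/2$ is $2$-balanced, as was done for the Tribonacci word in~\cite{RSZ10}.

\begin{proof}[Proof of Proposition~\ref{p:aut}]
Let $v=(123)^4$.
We first show that there is $h_0\ge2$ such that
\begin{equation}\label{e:W}
W(\omega)\le1.4+0.04\,W(\omega^{(12)})
\end{equation}
whenever the directive sequence of $\omega$ begins with $v^{h_0}$.
For such a sequence, $p_0=(1,0,0)$, $p_1=(1,1,0)$, $p_2=(2,1,1)$, and $p_n=p_{n-1}+p_{n-2}+p_{n-3}$ for $3\le n\le11$.
The columns of $M_{12}$ are $(927,504,274)$, $(778,423,230)$ and $(504,274,149)$.

Let $g$ be a coordinate of~$\Pi$.
Name the letters $a,b,c$ so that the values of $g$ on the corresponding columns satisfy $g_a\ge g_b\ge g_c$, and let $\Pi'$ be the projection associated with $\omega^{(12)}$.
Then
$$
g(M_{12}y)=(g_a-g_b)(\Pi'y)_a-(g_b-g_c)(\Pi'y)_c\qquad(y\in\R^3),
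$$
because the two sides differ by a multiple of $\ell(y)$ and both vanish at the frequency vector of $\omega^{(12)}$.
Theorem~\ref{t:bal} for $\omega^{(12)}$ therefore gives
$$
\sum_{n\ge0}k_n|g(p_n)|\le\sum_{n<12}|g(p_n)|+(g_a-g_c)\,W(\omega^{(12)}).
$$
As $h_0\to\infty$, the vector $\alpha$ tends, uniformly in the rest of the directive sequence, to the Tribonacci vector $(t,t^2,t^3)$, where $t+t^2+t^3=1$ and $t=0.54368901\ldots$
At this vector, the three coordinates of $\Pi$ give the following upper bounds:
$$
\begin{array}{c|ccc}
\text{coordinate}&1&2&3\\\hline
\sum_{n<12}|g(p_n)|&1.205&1.359&1.395\\
g_a-g_c&0.030&0.025&0.036
\end{array}
$$
With Theorem~\ref{t:bal} for~$\omega$, this proves~\eqref{e:W}.

Fix a finite word~$w$.
The word directed by $v^hw(123)^\infty$ has finite discrepancy, by Corollary~\ref{c:lin}.
By~\eqref{e:W}, the upper limit of this discrepancy as $h\to\infty$ is at most $1.4/0.96<3/2$.
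So this word is $2$-balanced for all large~$h$.

Suppose that a B\"uchi automaton recognizes the directive sequences of $C$-balanced words.
The set of states reached after reading $v^h$ is the same for all $h$ in some infinite set~$H$.
Take $h_1\in H$.
By Corollary~\ref{c:lin}, the word directed by $v^{h_1}1^3\,2^6\,3^9\,1^{12}\cdots$ is not $C$-balanced.
Two factors witnessing this occur in some prefix $\tau_n(j_n)$, which is determined by a finite prefix $v^{h_1}w$ of the directive sequence.
The automaton thus rejects $v^{h_1}w(123)^\infty$, and hence $v^hw(123)^\infty$ for all $h\in H$.
For large~$h$, this contradicts the preceding paragraph.
\end{proof}

\end{document}
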